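# An elementary proof that martingale dimension is at most spectral dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Murugan proved that the martingale dimension of a strongly local regular Dirichlet form is at most its spectral dimension, assuming volume doubling, a Poincaré inequality and a capacity upper bound. We give a short proof of their theorem, at full strength, directly from these hypotheses. We choose one ball by the pigeonhole principle and apply one Caccioppoli inequality on it twice. The proof uses no heat kernel estimates, cutoff Sobolev inequality, elliptic regularity or blow-up limits.

## 1. Introduction

### The theorem

Let $(X,d)$ be a proper metric space with at least two points, and let $m$ be a Radon measure with full support. Let $(\mathcal E,\mathcal F)$ be a strongly local regular symmetric Dirichlet form on $L^2(X,m)$. We write $L$ for its nonpositive generator and $\Gamma(f,g)$ for its energy measures, so that $\Gamma(f,g)(X)=\mathcal E(f,g)$. Put $\Gamma(f)=\Gamma(f,f)$ and $\mathcal E(f)=\mathcal E(f,f)$.

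For an open ball $B=B(x,r)$, write $kB=B(x,kr)$ and $V(x,r)=m(B)$. The $m$-average of $f$ over a set $E$ is denoted by $\langle f\rangle_E$.

Let $\Psi$ be an increasing homeomorphism of $[0,\infty)$ such that, for some $C_\Psi\ge1$ and $1<\beta\le\beta'$,
$$
C_\Psi^{-1}(R/r)^\beta\le \Psi(R)/\Psi(r)\le C_\Psi (R/r)^{\beta'}\qquad(0<r\le R). \tag{1}
$$
We assume that there are constants $C_0,\Lambda\ge1$ such that the following hold for every ball $B=B(x,r)$.

* **(VD)** $m(2B)\le C_0\,m(B)$.
* **(PI)** $\int_B|f-\langle f\rangle_B|^2\,dm\le C_0\Psi(r)\,\Gamma(f)(\Lambda B)$ for all $f\in\mathcal F$.
* **(Cap)** There is $\varphi\in\mathcal F\cap C_c(X)$ with $0\le\varphi\le1$, $\varphi=1$ on $B$, $\operatorname{supp}\varphi\subset2B$ and $\mathcal E(\varphi)\le C_0\,m(B)/\Psi(r)$. We call $\varphi$ a *cutoff for $B$*.

Fix a minimal energy-dominant measure $\nu$ [9]; in particular, $\Gamma(f)\ll\nu$ for all $f\in\mathcal F$. After passing to an equivalent measure, we may assume that $\nu$ is finite. For $u=(u_1,\dots,u_n)\in\mathcal F^n$, the matrix
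$$
A_u=\big(d\Gamma(u_i,u_j)/d\nu\big)_{i,j=1}^n
$$
is $\nu$-integrable and positive semidefinite $\nu$-a.e. The *martingale dimension* $d_{\rm m}$ is the supremum, over all $n$ and $u$, of the $\nu$-essential supremum of $\operatorname{rank}A_u$. This is the definition used in [3], and it agrees with the probabilistic one by [9, Theorem 3.4]. As in [3], the *spectral dimension* is
$$
d_{\rm s}=\liminf_{\lambda\downarrow0}\ \limsup_{r\downarrow0}\ \sup_{x\in X}\ \frac{2\log\big(V(x,r)/V(x,\lambda r)\big)}{\log\big(\Psi(r)/\Psi(\lambda r)\big)}.
$$

**Theorem** (Chen–Murugan [3, Theorem 1.7]). *Under* (1), (VD), (PI) *and* (Cap),
$$1\le d_{\rm m}\le d_{\rm s}<\infty .$$

### Previous results

Kusuoka [12] proved that $d_{\rm m}=1$ on Sierpiński gaskets. Hino [10] proved $d_{\rm m}\le d_{\rm s}$ for a class of self-similar fractals including Sierpiński carpets, and conjectured that it holds more generally. Murugan bounded $d_{\rm m}$ by the Hausdorff dimension under Gaussian heat kernel estimates. Eriksson-Bique and Murugan proved $d_{\rm m}<\infty$ under sub-Gaussian estimates. See [5] for an account of these last two results.

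To my knowledge, the only previous proof of the theorem is the one in [3]. It passes through fifteen lemmas and propositions and uses several substantial external results. Among these are Eriksson-Bique's solution of the resistance conjecture [4] and the heat kernel theory of Grigor'yan, Hu and Lau [8].

### What is new

The contribution of this paper is the proof. Its only external input is the basic calculus of Dirichlet forms recalled in Section 2.

| Used in [3] | Used here |
|---|---|
| Hytönen's differentiation theory [11] and a sequence of blow-ups | One ball, found by pigeonholing |
| Cutoff Sobolev inequality, Green operator bounds and Hölder regularity | A partition of unity |
| Weak limits of image measures, $H^1$ regularity and Hino's Euclidean capacity results | One Caccioppoli inequality, applied twice |
| Heat kernel bounds and the Sobolev inequalities of Varopoulos and Coulhon | A telescoping sum of Poincaré inequalities |
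| Separate arguments for $d_{\rm s}<2$ and $d_{\rm s}\ge2$ | One argument |

Here is the idea. Suppose that $u:X\to\mathbb R^n$ is harmonic on a ball of unit size, with $A_u=I$ and $n\ge3$. Then $w=|u-y|^{2-n}$ is superharmonic for every pole $y$. On a typical ball of radius $t$, where $\Psi(t)=\varepsilon^2$, the map $u$ stays within about $\varepsilon$ of some value $y$. So $w$ is at least of order $\varepsilon^{2-n}$ there. On the other hand, an energy bound for $w^{\theta/2}$, with $\theta<1$, forces $w^\theta$ to be at most about $\max(1,\varepsilon^{2-d_{\rm s}})$ there. Taking $\theta$ near $1$ gives $n\le d_{\rm s}$.

Caccioppoli's inequality bounds the energy of $w^{\theta/2}$ by $\int w^\theta\,d\Gamma(\zeta)$, where $\zeta$ is a cutoff. Such a term is usually handled by a cutoff Sobolev inequality. We observe instead that $\int w\,d\Gamma(\zeta)$ is itself superharmonic *as a function of the pole*. The logarithmic Caccioppoli inequality, which needs only the total mass of $\Gamma(\zeta)$, then bounds this integral for a large set of poles. One such pole suffices.

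**Borrowed ideas.** Coordinates with a nearly scalar energy matrix, and integration by parts in them, come from Hino [10]. The use of the domain of $L$ in place of harmonic functions comes from [3], as does estimate (2) below. Step 3 of Section 4 is a quantitative counterpart of [3, Lemma 3.5]. Pulling back superharmonic functions is the basic idea of harmonic morphisms [7], and testing with powers of a supersolution is Moser's method [13]. The telescoping in Lemma 1 is standard. Lemma 2 is a local form of the known comparison with Korevaar–Schoen energies; see [1, 2]. Everything we need from these sources is proved below.

## 2. Conventions

We write $a\lesssim b$ for $a\le Cb$. In Sections 3 and 4, constants depend only on those in the hypotheses and on the parameters $n,s,\theta,\lambda$ fixed there. In particular, they never depend on $\varepsilon$, $\delta$ or the choice of a ball.

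An *$r$-net* of a set is a maximal $r$-separated subset. The balls of radius $r$ centred at its points cover the set. By (VD), their dilates by any fixed factor have bounded overlap.

We use the following standard facts [6, Sections 1.4 and 3.2]. Bounded elements of $\mathcal F$ are always represented by bounded quasi-continuous Borel functions.

* **Chain rule.** If $f=(f_1,\dots,f_k)$ and $h$ have components in $\mathcal F\cap L^\infty$ and $\Phi\in C^1(\mathbb R^k)$, then $\Phi(f)-\Phi(0)\in\mathcal F$ and $d\Gamma(\Phi(f),h)=\sum_i\partial_i\Phi(f)\,d\Gamma(f_i,h)$. Here $\Gamma$ ignores additive constants, so (PI) applies to $\Phi(f)$ too. The product rule is a special case.
* **Locality.** If $f=g$ on an open set, then $\Gamma(f)=\Gamma(g)$ on that set.
* **Cauchy–Schwarz.** $\big|\int ab\,d\Gamma(f,g)\big|^2\le\int a^2\,d\Gamma(f)\int b^2\,d\Gamma(g)$ for bounded Borel $a,b$.

By (VD), $V(x,r)\le C_0\lambda^{-\alpha}V(x,\lambda r)$ for $0<\lambda<1$, where $\alpha=\log_2C_0$. Together with (1), this gives $0\le d_{\rm s}\le2\alpha/\beta<\infty$.

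## 3. Three lemmas

The first lemma contains all that we need about $d_{\rm s}$.

**Lemma 1.** *Let $s>d_{\rm s}$ with $s\ne2$. There is $r_0>0$ with the following property. If $x\in X$, $0<t\le r\le r_0$ and $\varepsilon=(\Psi(t)/\Psi(r))^{1/2}$, then*
$$
V(x,t)\gtrsim\varepsilon^sV(x,r), \tag{2}
$$
*and for all $g\in\mathcal F+\mathbb R$,*
$$
\big|\langle g\rangle_{B(x,t)}-\langle g\rangle_{B(x,r)}\big|^2\lesssim\max(1,\varepsilon^{2-s})\,\frac{\Psi(r)}{V(x,r)}\,\Gamma(g)(B(x,\Lambda r)). \tag{3}
$$

*Proof.* By the definition of $d_{\rm s}$, there are $\lambda\in(0,1)$ and $r_0>0$ such that
$$V(x,\lambda r)\ge\big(\Psi(\lambda r)/\Psi(r)\big)^{s/2}V(x,r)\qquad(x\in X,\ r\le r_0).$$
Iteration gives (2), with constant $1$, when $t=\lambda^jr$. The remaining values of $t$ follow from (VD).

Let $k\ge0$ be the least integer with $2^{-k}\le\varepsilon$. Define $\rho_j$ by $\Psi(\rho_j)=4^{-j}\Psi(r)$ for $0\le j<k$, and put $\rho_k=t$ and $B_j=B(x,\rho_j)$. Consecutive radii are comparable by (1). Hence (VD), (PI) and (2) give, for $j<k$,
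$$
|\langle g\rangle_{B_{j+1}}-\langle g\rangle_{B_j}|^2\lesssim\frac{\Psi(\rho_j)}{m(B_j)}\Gamma(g)(\Lambda B_j)\lesssim2^{j(s-2)}\frac{\Psi(r)}{V(x,r)}\Gamma(g)(B(x,\Lambda r)).
$$
Take square roots and sum the geometric series. ∎

For a ball $B$ of radius $r$, put
$$
e(f,B)=\frac{m(B)}{\Psi(r)}\big\langle|f-\langle f\rangle_B|\big\rangle_B^2 .
$$
By (PI), $e(f,B)\lesssim\Gamma(f)(\Lambda B)$. The next lemma reverses this inequality on average. For each $\rho>0$, fix a $\rho$-net $Z_\rho$ of $X$. For compact $K\subset X$, let $\mathcal B_\rho(K)$ be the family of balls $B(z,4\rho)$ indexed by the points $z\in Z_\rho$ with $d(z,K)<\rho$.

**Lemma 2.** *For $f\in\mathcal F\cap L^\infty$ and compact $K\subset X$,*
$$
\Gamma(f)(K)\lesssim\liminf_{\rho\downarrow0}\sum_{B\in\mathcal B_\rho(K)}e(f,B).
$$

*Proof.* Multiplying $f$ by a cutoff for a ball containing $K$ changes neither side. So assume that $f$ has compact support. Let $\varphi_y$ be a cutoff for $B(y,\rho)$, and set
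$$
f_\rho=\frac{\sum_{y\in Z_\rho}\langle f\rangle_{B(y,\rho)}\,\varphi_y}{\sum_{y\in Z_\rho}\varphi_y}.
$$
The numerator is a finite sum. The denominator is a locally finite sum and is at least $1$. Thus $f_\rho\in\mathcal F$.

Fix $z\in Z_\rho$. Put $Q=B(z,\rho)$ and $b=\langle|f-\langle f\rangle_{4Q}|\rangle_{4Q}$. Only the boundedly many $y\in Z_\rho\cap3Q$ contribute on $Q$, and each satisfies $|\langle f\rangle_{B(y,\rho)}-\langle f\rangle_{4Q}|\lesssim b$. It follows that $|f_\rho-\langle f\rangle_{4Q}|\lesssim b$ on $Q$.

The partial derivative of the quotient with respect to $\varphi_y$ is $(\langle f\rangle_{B(y,\rho)}-f_\rho)/\sum_{y'}\varphi_{y'}$. For these $y$, its absolute value on $Q$ is therefore $\lesssim b$. The chain rule, (Cap) and (PI) now give
$$
\Gamma(f_\rho)(Q)\lesssim b^2\frac{m(Q)}{\Psi(\rho)}\lesssim e(f,4Q)\lesssim\Gamma(f)(4\Lambda Q), \tag{4}
$$
$$
\int_Q|f-f_\rho|^2\,dm\lesssim\int_{4Q}|f-\langle f\rangle_{4Q}|^2\,dm\lesssim\Psi(\rho)\,\Gamma(f)(4\Lambda Q).
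$$
Summing over $z$ shows that $\mathcal E(f_\rho)\lesssim\mathcal E(f)$ and that $f_\rho\to f$ in $L^2$. Hence $f_\rho\to f$ weakly in $\mathcal F$.

The map $g\mapsto\Gamma(g)(K)^{1/2}$ is a continuous seminorm on $\mathcal F$, so $\Gamma(f)(K)\le\liminf_{\rho\downarrow0}\Gamma(f_\rho)(K)$. To finish, sum the bound $\Gamma(f_\rho)(Q)\lesssim e(f,4Q)$ from (4) over the balls $Q$ that meet $K$. ∎

We now find a ball on which $n$ functions are nearly harmonic, have energy matrix close to $I$, and are far from constant. Matrices carry the Hilbert–Schmidt norm.

**Lemma 3.** *Let $1\le n\le d_{\rm m}$ be an integer, let $0<\delta\le\frac12$, and let $r_0>0$. There are $u\in(\operatorname{Dom}(L)\cap L^\infty)^n$ and a ball $B$ of radius $r\le r_0$ such that $e(u_1,B)>0$ and*
$$
\int_{4\Lambda B}\Big(1+\frac{|A_u-I|}{\delta}\Big)d\nu+\frac{\Psi(r)}{\delta^2}\int_{4\Lambda B}|Lu|^2\,dm\lesssim e(u_1,B). \tag{5}
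$$

*Proof.* A positive semidefinite matrix of rank at least $n$ has a positive definite principal $n\times n$ submatrix. So some $u\in\mathcal F^n$ satisfies $\nu(\det A_u>0)>0$. This is an open condition on $u$, because $u\mapsto A_u$ is continuous into $L^1(\nu)$ by Cauchy–Schwarz.

The space $\operatorname{Dom}(L)\cap L^\infty$ is dense in $\mathcal F$. Indeed, it contains $(1-L)^{-1}h$ for every $h\in L^2\cap L^\infty$, and an element of $\mathcal F$ orthogonal to all of these is $L^2$-orthogonal to every such $h$. We may therefore take the $u_i$ in this space.

Choose a positive definite matrix $A_0$ in the support of the image of $\nu$ under $A_u$, and replace $u$ by $A_0^{-1/2}u$. Then $\{|A_u-I|<\delta\}$ has positive $\nu$-measure, so it contains a compact set $K$ with $\nu(K)>0$. The finite measure $\hat\nu=(1+\delta^{-1}|A_u-I|)\nu$ satisfies
$$
0<\hat\nu(K)\le2\nu(K)\le4\Gamma(u_1)(K).
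$$

Let $\ell(B)$ denote the left side of (5). The balls $4\Lambda B$, for $B\in\mathcal B_\rho(K)$, have bounded overlap and lie within distance $17\Lambda\rho$ of $K$. Also, $Lu\in L^2$ and $\Psi(4\rho)\to0$. Using Lemma 2, we obtain
$$
\limsup_{\rho\downarrow0}\sum_{B\in\mathcal B_\rho(K)}\ell(B)\lesssim\hat\nu(K)\lesssim\liminf_{\rho\downarrow0}\sum_{B\in\mathcal B_\rho(K)}e(u_1,B).
$$
Since $0<\hat\nu(K)<\infty$, we have $\sum\ell(B)<C\sum e(u_1,B)$ for all small $\rho$. So one of the balls satisfies $\ell(B)<C\,e(u_1,B)$. ∎

## 4. The main argument

**Proposition 4.** *If $n$ is an integer with $2\le n\le d_{\rm m}$, then $n\le d_{\rm s}$.*

*Proof.* Suppose that $d_{\rm s}<n$. Fix $s\in(d_{\rm s},n)$ with $s\ne2$, and let $r_0$ be given by Lemma 1. Fix $\theta\in(0,1)$ with $\theta(n-2)>s-2$.

For $\varepsilon\in(0,1)$, define a smoothed Bessel kernel on $\mathbb R^n$ by
$$
G(y)=G_\varepsilon(y)=\int_{\varepsilon^2}^\infty e^{-\tau}\,\tau^{-n/2}e^{-|y|^2/(4\tau)}\,d\tau .
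$$
It is positive, even, smooth and bounded, and it has bounded derivatives. With $\Delta$ the Euclidean Laplacian,
$$
\Delta G\le G,\qquad G(y)\lesssim1\ \text{ for }|y|\ge\tfrac14,\qquad G(y)\ge e^{-|y|^2/(4\varepsilon^2)}G(0). \tag{6}
$$
The first inequality follows by integrating by parts in $\tau$, since $\tau^{-n/2}e^{-|y|^2/(4\tau)}$ solves the heat equation. The other two follow by bounding the integrand.

We shall prove that
$$
G_\varepsilon(0)^\theta\lesssim\max(1,\varepsilon^{2-s}). \tag{7}
$$
This is impossible as $\varepsilon\downarrow0$, because $G_\varepsilon(0)\ge e^{-1}\int_{\varepsilon^2}^1\tau^{-n/2}d\tau$. If $n=2$, the left side of (7) tends to infinity while the right side equals $1$. If $n\ge3$, the left side grows at least like $\varepsilon^{-\theta(n-2)}$, and $\theta(n-2)>\max(0,s-2)$.

From now on $\varepsilon$ is fixed.

**Step 1. Normalization.** Choose $\delta\in(0,\frac12]$ so that $|\nabla G|+|D^2G|\le1/\delta$ on $\mathbb R^n$. Take $u$, $B$ and $r$ from Lemma 3, and write $A=A_u$.

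We use two rescalings. First, replace $(m,\mathcal E,\nu,\Psi)$ by $(\kappa_1m,\kappa_2\mathcal E,\kappa_2\nu,\kappa_1\kappa_2^{-1}\Psi)$, where $\kappa_1,\kappa_2>0$. This multiplies $L$ by $\kappa_2/\kappa_1$ and both sides of (5) by $\kappa_2$. Second, replace $(u,\nu)$ by $(\kappa_3u,\kappa_3^2\nu)$, which multiplies both sides of (5) by $\kappa_3^2$. Both operations preserve $A$, the hypotheses and Lemma 1, with the same constants.

We may therefore assume that
$$
m(B)=\Psi(r)=\int_B|u_1-a|\,dm=1,\qquad\text{where }a=\langle u_1\rangle_B .
$$
By (5), (VD) and Cauchy–Schwarz,
$$
\nu(4\Lambda B)+\sum_i\Gamma(u_i)(4\Lambda B)\lesssim1,\qquad\int_{4\Lambda B}|A-I|\,d\nu+\int_{4\Lambda B}|Lu|\,dm\lesssim\delta. \tag{8}
$$

Let $E_\pm=\{x\in B:\pm(u_1(x)-a)\ge\frac14\}$. By (PI) and (8), $\int_B|u_1-a|^2dm\lesssim1$. Hence
$$
\tfrac12=\int_B(u_1-a)^\pm\,dm\le\tfrac14+C\,m(E_\pm)^{1/2},
$$
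so $m(E_+)\gtrsim1$ and $m(E_-)\gtrsim1$.

Let $\zeta$ be a cutoff for $2\Lambda B$. By (Cap) and (8), there is a constant $c>0$ such that the measure
$$
\omega=c\,\big(\Gamma(\zeta)+\zeta^2\nu\big)
$$
has mass at most $1$.

**Step 2. A Caccioppoli inequality.** Call $w$ a *one-sided potential* if $w=W(u)$ with $W=1+G*\mu$, where $\mu$ is a positive measure of mass at most $1$ carried by one of the half-spaces $\{y_1\ge a\}$ and $\{y_1\le a\}$ of $\mathbb R^n$.

*Claim. Let $w$ be a one-sided potential, and let $(p,g)$ be either $(0,\log w)$ or $(\theta,w^{\theta/2})$. Then*
$$
\Gamma(g)(2\Lambda B)+\langle g\rangle_{2B}^2\lesssim1+\int w^p\,d\omega. \tag{9}
$$

To prove this, note that $W\ge1$, $\Delta W\le W$ and $|\nabla W|+|D^2W|\le1/\delta$. Put $\varphi=\zeta^2w^{p-1}$. Then $0\le\varphi\le1$, $\varphi$ vanishes outside $4\Lambda B$, and $\varphi\,\partial_iW(u)\in\mathcal F$. By the definition of $L$ and the chain rule,
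$$
-\int\varphi\,\nabla W(u)\cdot Lu\,dm=\sum_i\mathcal E\big(u_i,\varphi\,\partial_iW(u)\big)=\Gamma(w,\varphi)(X)+\int\varphi\operatorname{tr}\big(A\,D^2W(u)\big)\,d\nu .
$$
We have $\operatorname{tr}(A\,D^2W(u))\le w+|A-I|/\delta$. Hence (8) gives
$$
-\Gamma(w,\varphi)(X)\le\int\zeta^2w^p\,d\nu+C.
$$
Set $J=\int\zeta^2w^{p-2}\,d\Gamma(w)$, which is finite. The chain rule and Cauchy–Schwarz give
$$
-\Gamma(w,\varphi)(X)=(1-p)J-2\int\zeta w^{p-1}\,d\Gamma(w,\zeta)\ge\frac{1-p}{2}J-\frac{2}{1-p}\int w^p\,d\Gamma(\zeta).
$$
Thus $J\lesssim1+\int w^p\,d\omega$. In both cases $d\Gamma(g)\le w^{p-2}d\Gamma(w)$, so $\Gamma(g)(2\Lambda B)\le J$. This bounds the first term of (9).

For the second term, let $E=E_-$ if $\mu$ is carried by $\{y_1\ge a\}$, and let $E=E_+$ otherwise. Then $u(E)$ is at distance at least $\frac14$ from the half-space carrying $\mu$. By (6), $0\le g\le w\lesssim1$ on $E$. Since $m(E)\gtrsim1$, (PI) gives
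$$
|\langle g\rangle_{2B}-\langle g\rangle_E|^2\le\frac1{m(E)}\int_{2B}|g-\langle g\rangle_{2B}|^2\,dm\lesssim\Gamma(g)(2\Lambda B).
$$
This proves the claim.

**Step 3. Choosing a pole, using $p=0$.** Define
$$
U(x)=\int_XG\big(u(x)-u(x')\big)\,d\omega(x').
$$
Restrict $\omega$ to $\{u_1\ge a\}$ and to $\{u_1<a\}$, and push the two parts forward by $u$. The resulting measures define one-sided potentials $w_+$ and $w_-$ with
$$1+U=w_++w_--1\le w_+w_-.$$
When $p=0$, the right side of (9) is at most $2$. Applying (9) to $w_+$ and $w_-$ therefore gives
$$
\int_B\log(1+U)\,dm\lesssim1 .
$$
By Markov's inequality, $U\lesssim1$ on a Borel set $S\subset B$ with $m(S)\ge\frac12$.

Define $t<r$ by $\Psi(t)=\varepsilon^2$, and let $Q_j$ be the balls of radius $t$ centred at the points of a $t$-net of $B$. The balls $\Lambda Q_j$ lie in $2\Lambda B$ and have bounded overlap. By (PI) and (8),
$$
\sum_j\int_{Q_j}\big\langle|u-u(x)|^2\big\rangle_{Q_j}\,dm(x)=2\sum_j\int_{Q_j}|u-\langle u\rangle_{Q_j}|^2\,dm\lesssim\varepsilon^2 .
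$$
Since $\sum_jm(S\cap Q_j)\ge\frac12$, there are a ball $Q=B(z,t)$ with $z\in B$ and a point $x\in S\cap Q$ such that
$$
U(x)\lesssim1,\qquad\big\langle|u-u(x)|^2\big\rangle_Q\lesssim\varepsilon^2. \tag{10}
$$

**Step 4. Testing at that pole, using $p=\theta$.** Let $w=1+G(u-u(x))$ and $g=w^{\theta/2}$. Then $w$ is a one-sided potential, with $\mu$ the unit mass at $u(x)$. Since $G$ is even,
$$
\int w^\theta\,d\omega\le\int w\,d\omega\le1+U(x)\lesssim1 .
$$
By (9), $\Gamma(g)(2\Lambda B)\lesssim1$ and $\langle g\rangle_{2B}\lesssim1$.

We have $B(z,r)\subset2B$ and $V(z,r)\gtrsim1$, so $\langle g\rangle_{B(z,r)}\lesssim1$. Also $B(z,\Lambda r)\subset2\Lambda B$. Hence (3) gives
$$
\langle g\rangle_Q^2\lesssim\max(1,\varepsilon^{2-s}).
$$
On the other hand, (6), Jensen's inequality and (10) give
$$
\langle g\rangle_Q\ge G(0)^{\theta/2}\exp\Big(-\frac{\theta}{8\varepsilon^2}\big\langle|u-u(x)|^2\big\rangle_Q\Big)\gtrsim G(0)^{\theta/2}.
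$$
These two bounds prove (7), and with it the proposition. ∎

## 5. Both dimensions are at least one

**Proposition 5.** *We have $d_{\rm m}\ge1$ and $d_{\rm s}\ge1$.*

*Proof.* Since $X$ has at least two points, some cutoff $f$ takes both values $0$ and $1$. By (PI) on a large ball, every nonconstant continuous function in $\mathcal F$ has positive energy. So $\mathcal E(f)>0$, which gives $d_{\rm m}\ge1$.

We claim that $f(X)=[0,1]$. Otherwise the compact set $f(X)$ misses an open subinterval of $[0,1]$. Choose $\Phi\in C^1(\mathbb R)$ with $\Phi(0)=0$, $\Phi(1)=1$ and $\Phi'$ supported in that interval. Then $\Phi(f)$ is continuous and nonconstant, but has zero energy by the chain rule. This is a contradiction.

Now suppose that $d_{\rm s}<s<1$, and take $r_0$ from Lemma 1. Fix $\phi\in C^1(\mathbb R)$ supported in $(0,1)$ with $\phi(\frac12)=1$. In the rest of this proof, constants may depend on the space, $s$, $r_0$, $f$ and $\phi$, but not on the large integer $N$.

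Consider the functions $g_j=\phi(Nf-j)$ for $0\le j<N$. Both $g_j$ and $\Gamma(g_j)$ are carried by $\{j<Nf<j+1\}$. These sets are disjoint and lie in $\operatorname{supp}f$, so the chain rule gives
$$\sum_j\big(\|g_j\|_2^2+N^{-2}\mathcal E(g_j)\big)\lesssim1.$$
Thus some $g=g_j$ satisfies $\|g\|_2^2+N^{-2}\mathcal E(g)\lesssim N^{-1}$. Since $f(X)=[0,1]$, there is $x\in\operatorname{supp}f$ with $g(x)=1$.

Define $r\le r_0$ by $\Psi(r)=N^{-2}$. By (VD), $V(\cdot,r_0)$ is bounded below by a positive constant on $\operatorname{supp}f$. So (2) gives $V(x,r)\gtrsim N^{-s}$. Let $t\downarrow0$ in (3). As $g$ is continuous and $s<2$, we obtain
$$
1=g(x)^2\lesssim\frac{\|g\|_2^2+N^{-2}\mathcal E(g)}{V(x,r)}\lesssim N^{s-1}.
$$
This fails for large $N$. Hence $d_{\rm s}\ge1$. ∎

**Proof of the Theorem.** Section 2 gives $d_{\rm s}<\infty$, and Proposition 5 gives $d_{\rm m}\ge1$ and $d_{\rm s}\ge1$. If $d_{\rm m}>d_{\rm s}$, then $n=\lfloor d_{\rm s}\rfloor+1$ satisfies $2\le n\le d_{\rm m}$ and $n>d_{\rm s}$. This contradicts Proposition 4. ∎

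## References

1. P. Alonso Ruiz and F. Baudoin, *Dirichlet forms on metric measure spaces as Mosco limits of Korevaar–Schoen energies*, arXiv:2301.08273.
2. F. Baudoin, A. Pinamonti and M. Yang, *Macroscopic Poincaré inequalities and weak-type characterizations of $p$-energy forms*, arXiv:2610.29789.
3. A. Chen and M. Murugan, *Bounding martingale dimension by spectral dimension*, arXiv:2610.39312.
4. S. Eriksson-Bique, *On the resistance conjecture*, arXiv:2602.05477.
5. S. Eriksson-Bique and M. Murugan, *Martingale and analytic dimensions*, arXiv:2609.38583.
6. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
7. B. Fuglede, *Harmonic morphisms between Riemannian manifolds*, Ann. Inst. Fourier 28 (1978), no. 2, 107–144.
8. A. Grigor'yan, J. Hu and K.-S. Lau, *Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces*, J. Math. Soc. Japan 67 (2015), 1485–1549.
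9. M. Hino, *Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals*, Proc. Lond. Math. Soc. (3) 100 (2010), 269–302.
10. M. Hino, *Upper estimate of martingale dimension for self-similar fractals*, Probab. Theory Related Fields 156 (2013), 739–793.
11. T. Hytönen, *A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa*, Publ. Mat. 54 (2010), 485–504.
12. S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. Res. Inst. Math. Sci. 25 (1989), 659–680.
13. J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.
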